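# When is a generalized Ornstein–Uhlenbeck process càdlàg?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition for a Hilbert space valued Ornstein–Uhlenbeck process to have a càdlàg modification. The Lévy noise is arbitrary, and the semigroup is any contraction semigroup. For such semigroups, and in particular in the diagonal case, this solves a problem of Brzeźniak, Goldys, Imkeller, Peszat, Priola and Zabczyk. We also prove two results without contractivity. Noise with values in the state space always gives càdlàg paths. Cylindrical Wiener noise can give a well-defined solution with unbounded paths.

## 1. The problem and earlier work

Let $A$ generate a $C_0$-semigroup $S$ on a real separable Hilbert space $H$, and consider

$$dX=AX\,dt+dL,\qquad X_t=\int_0^tS(t-s)\,dL_s. \tag{1}$$

The Lévy process $L$ may be cylindrical, or live in a larger space, while $X$ takes values in $H$. Brzeźniak et al. [2] record as open the problem of characterizing the equations (1) whose solution has a càdlàg modification. They note that it is open even in the diagonal case. See also [3].

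The best earlier results known to me are the following.

* **$H$-valued noise.** The solution is càdlàg if $S$ is quasi-contractive (Kotelenez [4]) or has a suitable dilation. See [5, 6] for extensions.
* **Necessary conditions.** Too many large jumps rule out càdlàg paths [2, 7]. For diagonal equations with stable noise, Liu and Zhai [7] proved that $X$ is càdlàg exactly when $L$ is $H$-valued. Bednorz and Talarczyk [8] characterized the cylindrical càdlàg property in that model.
* **Sufficient conditions.** Peszat and Zabczyk [9] treat exponentially stable analytic semigroups under moment conditions on the Lévy measure.
* **Gaussian noise $L=BW$.** Continuity holds if $\int_0^1t^{-\alpha}\|S(t)B\|_{HS}^2dt<\infty$ for some $\alpha>0$ [10]. The diagonal case was treated by Iscoe et al. [11] and characterized by Fernique [12]. The discontinuous examples there have unbounded $B$.
* **General semigroups.** Veraar and van Winden [13] recently constructed unbounded Brownian convolutions. Their integrands are necessarily random: they also prove continuity for deterministic integrands in $L^2(0,T;H)$.

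Generic chaining [14] describes suprema of Gaussian and infinitely divisible processes abstractly. Here we seek a test in terms of the coefficients.

Our starting point is the idea of Dawson, Li, Schmuland and Sun [1]: the characteristics of $X$ are integrals of *entrance laws* for $S$, even when the noise does not live in $H$. These entrance laws supply both the data for the criterion and the main estimate (14) in its proof.

## 2. Results

An *OU process* is an $H$-valued process with the following properties:

* $X_0=0$, and $X_t\to0$ in probability as $t\downarrow0$;
* for $s\le t$, the variable $X_t-S(t-s)X_s$ is independent of $(X_r)_{r\le s}$ and has the law of $X_{t-s}$.

This includes every $H$-valued solution of (1) that is continuous in probability at $0$, which is clearly necessary for càdlàg paths.

The laws of $X_t$ satisfy the skew convolution equation $\mu_{r+t}=S(t)\mu_r*\mu_t$ and are infinitely divisible [15]. By [1, Theorems 2.1 and 2.2], their Gaussian covariances and Lévy measures have the form $R_t=\int_0^tU_u\,du$ and $\int_0^t\nu_u\,du$. The positive nuclear operators $U_u$ and the measures $\nu_u$ satisfy

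$$U_{u+h}=S(h)U_uS(h)^*,\qquad \nu_{u+h}=(S(h)\nu_u)|_{H\setminus\{0\}}\qquad(u,h>0), \tag{2}$$

and the function

$$m(u)=\operatorname{Tr}U_u+\int(1\wedge\|x\|^2)\,\nu_u(dx)$$

is integrable on $(0,1]$. For equation (1), $\nu_u$ is the image of the Lévy measure of $L$ under $S(u)$.

Put
$$\Lambda(u,a)=\nu_u(\|x\|>a),\qquad \Lambda(a)=\sup_{0<u\le1}\Lambda(u,a),\qquad \tau_\theta x=\frac{x}{\max(\theta,\|x\|)},$$
and, for $j\ge0$,
$$\delta_j=2^{-2^j},\qquad I_j=(\delta_{j+1},\delta_j],\qquad p_j=\tfrac14\log(1/\delta_j),\qquad N_j=\int_{I_j}\nu_u\,du .$$
Note that $\delta_{j+1}=\delta_j^2$. Define
$$\beta(i,k)=\inf\{a>0:\Lambda(\delta_k,a)\le1/\delta_i\},\qquad 
\Sigma_n=\sup_{n\le i_0<\dots<i_d}\ \sum_{l=1}^d\beta(i_{l-1},i_l)^2,$$
where $d$ is arbitrary. Finally, let $\theta_j$ be the infimum of the $\theta>0$ such that

$$\sup_{\|y\|\le1}\int\Big[\big(e^{p_j\|\tau_\theta x\|^2}-1\big)+\big(\cosh(p_j\langle\tau_\theta x,y\rangle)-1\big)\Big]N_j(dx)\le p_j. \tag{3}$$

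The left side decreases to $0$ as $\theta\uparrow\infty$, so $\theta_j<\infty$.

**Theorem 1.** *Let $S$ be a contraction semigroup. An OU process has a càdlàg modification if and only if all of the following hold:*

* **(G)** $\int_0^1\|R_t\|\,dt/t<\infty$, *where $\|R_t\|$ is the operator norm;*
* **(J)** $\Lambda(a)\to0$ *as* $a\to\infty$;
* **(C)** $\Sigma_n\to0$ *as* $n\to\infty$;
* **(P)** $\sum_j\theta_j^2<\infty$.

Informally, (J) excludes jumps of infinite norm. Condition (C) controls cascades of jumps, each arriving before the previous ones have decayed. Condition (P) controls clusters of jumps on a single time scale.

**Corollary 1.** *For a contraction semigroup, a Gaussian OU process has a continuous modification if and only if (G) holds. In particular, for bounded $B$ the process $\int_0^tS(t-s)B\,dW_s$ has a continuous modification whenever $\int_0^1\|S(t)B\|_{HS}^2dt<\infty$.*

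**Corollary 2.** *Let $S$ be a contraction semigroup and suppose that*

$$\|R_t\|+\sup_{\|y\|\le1}\int_0^t\!\!\int\langle\tau_1x,y\rangle^2\,\nu_u(dx)\,du=O(t)\qquad(t\downarrow0). \tag{4}$$

*Then (G) holds, and Theorem 1 remains true with the $\cosh$ term omitted from (3). The criterion then depends only on the function $\Lambda(u,a)$. In particular, $X$ has a càdlàg modification if (J) holds and*

$$\int_0^1a\log^+\Lambda(a)\,da<\infty. \tag{5}$$

Condition (4) holds for every cylindrical Lévy process $L$ on $H$. Indeed, continuity of $y\mapsto L_1y$ in probability bounds, uniformly in $\|y\|\le1$, the Gaussian variance of $L_1y$ and the integral of $1\wedge r^2$ against its Lévy measure.

Condition (4) also holds, by direct computation, in the diagonal model of [2]. There $Ae_n=-\lambda_ne_n$ with $\lambda_n\ge0$, and $L=\sum b_n\ell^ne_n$. We take $(b_n)$ positive and bounded, and the $\ell^n$ are i.i.d. real Lévy processes with Lévy measure $\rho$. In this model
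$$\Lambda(u,a)=\sum_n\rho\big(|r|>ae^{\lambda_nu}/b_n\big).$$

For two examples, let the $\ell^n$ be compound Poisson processes whose Lévy measure has unit masses at $\pm1$.

* If $b_n=(\log(n+1))^{-\gamma}$ with $\gamma>1/2$, then (5) holds, so every $H$-valued solution is càdlàg. Here $\sum b_n^q=\infty$ for every $q$.
* Let the $j$-th block of coordinates have $1/\delta_{2j}$ members, with $b_n=j^{-1/2}$ and $\lambda_n=1/\delta_{2j+2}$. Then $X$ is $H$-valued, (J) holds, and $\Lambda(a)<\infty$ for all $a>0$. But $\beta(2j,2j+2)\ge e^{-1}j^{-1/2}$, so (C) fails and there is no càdlàg modification.

The next two theorems concern general semigroups.

**Theorem 2.** *Let $S$ be any $C_0$-semigroup. Suppose that (J) holds and that, for some $\alpha,q>0$, we have $\int_0^tm(u)\,du=O(t^\alpha)$ as $t\downarrow0$ and $\Lambda(a)=O(a^{-q})$ as $a\downarrow0$. Then $X$ has a càdlàg modification. In particular, (1) has a càdlàg solution for every $C_0$-semigroup and every $H$-valued Lévy process.*

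**Theorem 3.** *There is a bounded $C_0$-semigroup on a separable Hilbert space with $\int_0^\infty\|S(t)\|_{HS}^2dt<\infty$ such that, for a standard cylindrical Wiener process $W$, the process $\int_0^tS(t-s)\,dW_s$ is almost surely unbounded on the dyadic rationals of $[1,2]$.*

**Scope.** Replacing $A$ by $A-\omega$, or passing to an equivalent Hilbert norm, does not affect the existence of a càdlàg solution of (1). Theorem 1 therefore also decides all equations whose semigroup is similar to a quasi-contraction semigroup. For the remaining semigroups I do not obtain a characterization, and Theorem 3 shows that the criterion of Theorem 1 can fail for them.

**Tools.** Besides [1], we use Hoffmann-Jørgensen's stopping argument [16], decoupling by random colouring, and a second moment argument of the kind used for tree-indexed random walks [17]. The functional (3) is in the spirit of Latała's moment formula [18]. Conditional bases are a classical source of semigroup counterexamples, and are also used in [13].

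## 3. Preliminaries

In this section $S$ is any $C_0$-semigroup. Let $\mathbb D$ be the set of nonnegative dyadic rationals, and write $X^*(h)=\sup_{t\in\mathbb D\cap[0,h]}\|X_t\|$. The letter $C$ denotes constants.

An *additive process* has independent increments and is continuous in probability. We always take its càdlàg modification, and we use its Lévy–Itô decomposition freely.

Let $Y=X-X'$, where $X'$ is an independent copy of $X$. This is a symmetric OU process with entrance laws $2U_u$ and $\bar\nu_u=\nu_u+\nu_u(-\,\cdot)$.

**Lemma 1.** *If $Y^*(1/2)<\infty$ and $\lim_{h\downarrow0}Y^*(h)=0$ almost surely, then $X$ has a càdlàg modification.*

*Proof.* If $P(\|X_t\|>a)\le1/2$ for all $t\le h$, the symmetrization inequality gives $P(X^*(h)>2a)\le2P(Y^*(h)>a)$. So $X^*(h)$ is a.s. finite for small $h$ and tends to $0$. Since $(X_{s+t}-S(t)X_s)_{t\ge0}$ has the law of $X$, the process $X$ is a.s. bounded on bounded subsets of $\mathbb D$.

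For each $r\in\mathbb D$, the process $(S(r-t)X_t)_{t\le r}$ is additive. Given $t_0\ge0$ and $\varepsilon>0$, choose $r\in\mathbb D\cap(t_0,t_0+\varepsilon)$. Then $S(\varepsilon)X_t=S(t+\varepsilon-r)S(r-t)X_t$ converges as $t\downarrow t_0$ in $\mathbb D$, outside a null set independent of $t_0$ and $\varepsilon$. The ranges of the $S(\varepsilon)^*$ have dense union, so $X$ has weak right limits along $\mathbb D$ everywhere. These limits form a weakly right-continuous modification, which we still call $X$.

Let $\sigma$ be a stopping time of the usual augmented filtration, and approximate it from above by dyadic stopping times. Weak right-continuity shows that, on $\{\sigma<\infty\}$, the process $(X_{\sigma+t}-S(t)X_\sigma)_{t\ge0}$ is independent of $\mathcal F_\sigma$ and has the law of $X$.

Fix $\varepsilon>0$. Set $\sigma_0=0$ and
$$\sigma_{k+1}=\inf\{t>\sigma_k:\|X_t-S(t-\sigma_k)X_{\sigma_k}\|>\varepsilon\}.$$
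The set $\{\|x\|>\varepsilon\}$ is weakly open, so these are stopping times, and the infimum may be taken over $t-\sigma_k\in\mathbb D$. They form a possibly terminating renewal sequence. Its steps are a.s. positive because $X^*(h)\to0$, so $\sigma_k\to\infty$.

Thus $X$ is uniformly within $\varepsilon$ of the càdlàg function equal to $S(t-\sigma_k)X_{\sigma_k}$ on $[\sigma_k,\sigma_{k+1})$. A uniform limit of càdlàg functions is càdlàg. ∎

We use two standard facts. If $\xi,\xi'$ are independent and $\xi'$ is symmetric, then

$$P(\|\xi\|>a)\le2P(\|\xi+\xi'\|>a). \tag{6}$$

For independent signs $\epsilon_i$ we have $E\|\sum\epsilon_ix_i\|^4\le3(\sum\|x_i\|^2)^2$, so the Paley–Zygmund inequality gives

$$P\Big(\big\|\sum\epsilon_ix_i\big\|^2\ge\tfrac14\sum\|x_i\|^2\Big)\ge\tfrac16. \tag{7}$$

For an additive process $Z$ and an interval $J$, let $Z(J)$ be the increment over $J$. Put $Q(J)=\sum_{s\in J}\|\Delta Z_s\|^2$ and $\Delta^*(J)=\max_{s\in J}\|\Delta Z_s\|$.

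**Lemma 2.** *Let $Z$ be a symmetric additive process on a compact interval $T$, and suppose $P(\|Z(T)\|>\kappa)\le\pi$ with $\kappa>0$. For each integer $k\ge1$, outside an event of probability at most $2(6\pi)^k$, every subinterval $J\subset T$ satisfies*
$$\|Z(J)\|\le k\big(2\kappa+\Delta^*(J)\big),\qquad Q(J)\le k\big(4\kappa^2+\Delta^*(J)^2\big).$$

*Proof.* Lévy's inequality gives $P(\sup_{t\ge s}\|Z_t-Z_s\|>\kappa)\le2\pi$ for every $s\in T$. Let $\sigma_0=\min T$ and $\sigma_{i+1}=\inf\{t>\sigma_i:\|Z_t-Z_{\sigma_i}\|>\kappa\}$. The strong Markov property gives $P(\sigma_k<\infty)\le(2\pi)^k$. If $\sigma_k=\infty$, then $Z(J)$ is a sum of at most $k$ increments of norm at most $2\kappa$ and at most $k$ jumps occurring in $J$.

Next apply (7) to the increments of $Z$ along partitions with mesh tending to zero. The lower limit of the sum of their squared norms is at least $Q(T)$, so $P(Q(T)>4\kappa^2)\le6\pi$. Now repeat the stopping argument for $Q$, with threshold $4\kappa^2$. ∎

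### The jumps

For $r\in\mathbb D$, let $M^r$ be the additive process $(S(r-t)Y_t)_{t\le r}$. By (2), its Gaussian covariance is $2U_{r-s}\,ds$, and its jumps form a Poisson measure with intensity $ds\,\bar\nu_{r-s}(dx)$. Almost surely, there are no jumps at dyadic times, and $M_t^{r'}=S(r'-r)M_t^r$ for all $t\le r\le r'$. We may therefore define
$$z_s(u)=S(s+u-r)\,\Delta M_s^r\qquad\text{for any }r\in\mathbb D\cap(s,s+u].$$
This is the jump born at time $s$, seen at age $u>0$. It satisfies
$$z_s(u+h)=S(h)z_s(u),\qquad \Delta M^r_s=z_s(r-s).$$
Fix $u$ and apply the mapping theorem and (2) on dyadic intervals shorter than $u$. This shows that the points $(s,z_s(u))$ with $z_s(u)\ne0$ form a Poisson measure with intensity $ds\,\bar\nu_u(dx)$.

Put $\zeta_s=\sup_{0<u\le1}\|z_s(u)\|$, $\zeta^*(t)=\sup_{s\le t}\zeta_s$ and $K=\sup_{u\le1}\|S(u)\|$. The set $\{s:\sup_{v\le u\le1}\|z_s(u)\|>a\}$ is a Poisson process of rate at most $2\Lambda(v,a/K)$, and it increases as $v\downarrow0$. Hence $\{s:\zeta_s>a\}$ is Poisson of rate at most $2\Lambda(a/K)$. If (J) holds and $\Lambda(a)<\infty$ for all $a>0$, it follows that almost surely

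$$\zeta^*(1)<\infty,\qquad \lim_{t\downarrow0}\zeta^*(t)=0. \tag{8}$$

## 4. Tail bounds on one scale

For $t\ge\delta_j$, the contribution to $Y_t$ of the noise with age in $I_j$ is
$$\eta_j(t)=S(\delta_{j+1})Y_{t-\delta_{j+1}}-S(\delta_j)Y_{t-\delta_j}.$$
Its law does not depend on $t$, and we write $\eta_j$ for a variable with this law. It is symmetric and infinitely divisible. Its Lévy measure is $N_j+N_j(-\,\cdot)$, and its Gaussian covariance is $2\Gamma_j$, where $\Gamma_j=\int_{I_j}U_u\,du$.

We introduce two auxiliary conditions.

* **(T$_\gamma$)** There is a positive sequence $(\kappa_j)\in\ell^2$ with $P(\|\eta_j\|>\kappa_j)\le\delta_j^\gamma$ for large $j$.
* **(P′)** There is a positive sequence $(\theta_j')\in\ell^2$ such that, for large $j$, the left side of (3) at $\theta=\theta_j'$ is at most $2p_j$.

Clearly (P) implies (P′).

**Lemma 3.** *(a) (T$_{1/2}$) implies (G) and (P). (b) (G) and (P′) imply (T$_{1/8}$).*

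*Proof.* The function $\|R_t\|$ is nondecreasing, $\int_{I_j}dt/t=4p_j$, and $\|\Gamma_j\|\le\|R_{\delta_j}\|\le\sum_{i\ge j}\|\Gamma_i\|$. Since $p_{j+1}=2p_j$, condition (G) is equivalent to $\sum_jp_j\|\Gamma_j\|<\infty$.

Fix a large $j$ and drop it from the notation. Realize $\eta$ as the value at time $1$ of a symmetric Lévy process, with Gaussian part $\xi$. For a cutoff $c$, let $Z$ be the compensated sum of its jumps of norm at most $c$, and let $Q$ be the sum of their squared norms. The exponential formula for Poisson measures gives

$$\begin{aligned}\log Ee^{p\langle Z,y\rangle/\theta}&=2\int_{\|x\|\le c}\big(\cosh(p\langle x,y\rangle/\theta)-1\big)N(dx),\\ \log Ee^{pQ/\theta^2}&=2\int_{\|x\|\le c}\big(e^{p\|x\|^2/\theta^2}-1\big)N(dx).\end{aligned} \tag{9}$$

(a) Here $P(\|\eta\|>\kappa)\le e^{-2p}$. By (6), $P(|\langle\xi,y\rangle|>\kappa)\le2e^{-2p}$ for $\|y\|\le1$. The lower bound for Gaussian tails gives $p\|\Gamma\|\le C\kappa^2$, which proves (G).

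By Lévy's inequality, a jump larger than $\kappa$ occurs with probability at most $2e^{-2p}$. Hence $N(\|x\|>\kappa)\le2e^{-2p}$.

Take $c=\kappa$, $\theta=12\kappa$ and $F=\max(\|Z\|/\theta,Q/\theta^2)$. By (6) and Lemma 2, $P(F>k/4)\le2(12e^{-2p})^k$ for all $k\ge1$. Thus
$$Ee^{pF}\le e^{p/4}\Big(1+2\sum_{k\ge1}(12e^{-7p/4})^k\Big)\le e^{p/2}.$$
By (9), the set $\{\|x\|\le\kappa\}$ contributes at most $p/2$ to (3). Its complement contributes at most $2e^p\cdot2e^{-2p}\le p/2$. So $\theta_j\le12\kappa_j$, which proves (P).

(b) Take $c=\theta=\theta'_j$. Then $N(\|x\|>\theta)\le2p/(e^p-1)$. From (9) and the inequality $v^p\le e^{pv}$ for $v\ge0$, we get
$$\sup_{\|y\|\le1}\|\langle Z,y\rangle\|_{L^p}\le C\theta,\qquad \|Q\|_{L^p}\le C\theta^2 .$$
These bounds remain valid if $N$ is replaced by a smaller measure.

Suppose first that $N$ is finite. Colour the jumps making up $Z$ red or blue by independent fair coins. The red and blue sums $Z',Z''$ are independent, and
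$$\|Z\|^2=Q+4E\big(\langle Z',Z''\rangle\mid\text{the uncoloured jumps}\big).$$
Conditioning on $Z''$ gives $\|\langle Z',Z''\rangle\|_{L^p}\le C\theta\|Z''\|_{L^p}\le C\theta\|Z\|_{L^{2p}}$. Therefore $\|Z\|_{L^{2p}}^2\le C\theta^2+C\theta\|Z\|_{L^{2p}}$, so $\|Z\|_{L^{2p}}\le C_1\theta$ for an absolute constant $C_1$. Removing small jumps and using Fatou's lemma extends this to general $N$.

Set
$$\kappa_j=eC_1\theta'_j+(2\operatorname{Tr}\Gamma_j)^{1/2}+2(p_j\|\Gamma_j\|)^{1/2}.$$
This sequence is square summable. Markov's inequality for $Z$, Gaussian concentration for $\xi$, and the bound on large jumps give
$$P(\|\eta\|>\kappa)\le e^{-2p}+e^{-p}+\frac{4p}{e^p-1}\le e^{-p/2}=\delta_j^{1/8}.\qquad∎$$

## 5. Necessity in Theorem 1

**Lemma 4.** *Let $i_0<\dots<i_d$ and $t_l=\delta_{i_l}$. Suppose that $a_l\ge0$ and*
$$\pi_l:=P(\|\eta_{i_l}\|\ge a_l)\ge2t_l/t_{l-1}\qquad(1\le l\le d).$$
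*Then $P\big(Y^*(2t_0)^2\ge\frac14\sum_la_l^2\big)\ge1/144$.*

*Proof.* The grid $t_d\mathbb Z\cap[t_0,2t_0)$ has $g=t_0/t_d$ points. For a grid point $t$, let
$$A_t=\bigcap_{l=1}^d\{\|\eta_{i_l}(t)\|\ge a_l\},\qquad A_t'=A_t\cap\Big\{\|Y_t\|^2\ge\tfrac14\sum a_l^2\Big\}.$$
Then $P(A_t)=\pi:=\prod_l\pi_l$. The variable $Y_t$ is the sum of the $\eta_{i_l}(t)$ and a remainder, all independent and symmetric. Changing their signs preserves $A_t$, so (7) gives $P(A'_t)\ge\pi/6$.

Put $t_{d+1}=0$. Let $t,t'$ be grid points with $t_{l+1}\le t-t'<t_l$, where $0\le l\le d$. The variables $\eta_{i_k}(t)$ with $k>l$ are jointly independent of $(Y_s)_{s\le t'}$. Hence
$$P(A_t\cap A_{t'})\le\pi\prod_{k>l}\pi_k\le\pi^2\,2^{-l}\,t_0/t_l .$$
There are at most $2gt_l/t_d$ ordered pairs of grid points at distance less than $t_l$. Summing over $l$ gives $E(\sum_t1_{A_t})^2\le4g^2\pi^2$. By the Cauchy–Schwarz inequality,
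$$P\Big(\bigcup_tA'_t\Big)\ge\frac{(g\pi/6)^2}{4g^2\pi^2}=\frac1{144}.\qquad∎$$

Now let $S$ be contractive and let $X$ be càdlàg. Then $Y^*(1)<\infty$ and $Y^*(h)\to0$ almost surely. Let $\varepsilon_n$ be the supremum of $\sum a_l^2$ over all systems as in Lemma 4 with $i_0\ge n$. The lemma shows that $\varepsilon_n\to0$.

**Conditions (G) and (P).** Let $\kappa_j$ be the least $a\ge0$ with $P(\|\eta_j\|>a)\le\delta_j^{1/2}$. For $j\ge2$,
$$P(\|\eta_j\|\ge\kappa_j)\ge\delta_j^{1/2}\ge2\delta_j/\delta_{j-2}.$$
Using the even and the odd indices separately gives $\sum\kappa_j^2<\infty$. So (T$_{1/2}$) holds, and Lemma 3(a) applies.

**Condition (C).** Let $3\le i<k$ and suppose $\beta=\beta(i,k)>0$. By (2) and contractivity, $\Lambda(u,a)$ is nonincreasing in $u$. Since $|I_k|\ge\delta_k/2$, we get $2N_k(\|x\|>\beta/2)\ge\delta_k/\delta_i$. Lévy's inequality for the largest jump now gives
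$$P(\|\eta_k\|\ge\beta/2)\ge\tfrac12\big(1-e^{-\delta_k/\delta_i}\big)\ge\frac{\delta_k}{4\delta_i}\ge\frac{2\delta_k}{\delta_{i-1}}.$$
The resulting bound is trivial if $\beta=0$.

Given $3\le n\le i_0<\dots<i_d$, attach the number $\beta(i_{l-1},i_l)/2$ to $i_l$. The two chains $(i_0-1,i_1,i_3,\dots)$ and $(i_0,i_2,i_4,\dots)$ then satisfy the hypothesis of Lemma 4. Therefore $\Sigma_n\le8\varepsilon_{n-1}\to0$.

**Condition (J).** By contractivity, $\|z_s(u)\|\le2Y^*(1)$ for all $s<1$ and $u>0$. Hence $1-e^{-2\Lambda(u,a)}\le P(2Y^*(1)>a)$ for every $u$. This gives (J). ∎

## 6. Sufficiency in Theorem 1

Let $S$ be contractive. By Lemma 3(b), it suffices to prove that **(J), (C) and (T$_{1/8}$) imply the hypotheses of Lemma 1.**

If $\Sigma_n<a^2$, then $\Lambda(\delta_k,a)\le1/\delta_n$ for all $k>n$. So $\Lambda(a)<\infty$ for every $a>0$, and (8) holds.

Below, $t$ ranges over $\mathbb D\cap[0,1/2]$. The word "eventually" means almost surely, for all indices beyond a random threshold that does not depend on $t$. Put
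$$J_j(t)=\{s\ge0:t-s\in I_j\},\qquad w_j(t)=\max_{s\in J_j(t)}\|z_s(\delta_{j+2})\|,$$
with $\max\emptyset=0$.

### Step 1: the largest jump on each scale

We show that eventually in $n$, for all $t$,

$$\sum_{j\ge n}w_j(t)^2\le\zeta^*(t)^2+C(\Sigma_{n-2}+4^{-n}). \tag{10}$$

Call a time $s$ *$i$-exceptional* if $\|z_s(\delta_k)\|>\beta(i-2,k)+2^{-i}$ for some $k\ge i$. Take $i$ so large that $\Sigma_{i-2}<1$. For $1\le l\le2^i$, let
$$K_l=\{k\ge i:(l-1)2^{-i}\le\beta(i-2,k)<l2^{-i}\}.$$
An $i$-exceptional time belongs to $\{s:\|z_s(\delta_k)\|>l2^{-i}\}$ for some $l$ and some $k\in K_l$. For fixed $l$, these sets increase with $k$, and each has rate at most $2/\delta_{i-2}$.

If we restrict to $k\le k_0$, exceptionality is determined by $z_s(\delta_{k_0})$. Letting $k_0\to\infty$, we see that the $i$-exceptional times form a Poisson process of rate at most $2^{i+1}/\delta_{i-2}$. The expected number of pairs of such times in $[0,1]$ within distance $\delta_i$ is at most $4^{i+1}\delta_i^{1/2}$. By the Borel–Cantelli lemma, eventually there are no such pairs.

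Fix $t$ and such a large $n$. For each $j\ge n$ with $w_j(t)>0$, choose $s_j\in J_j(t)$ attaining the maximum. If $s_j$ is not $j$-exceptional, then
$$w_j(t)\le\beta(j-2,j+2)+2^{-j}.$$
Splitting by $j$ modulo $4$ gives $\sum_{j\ge n}\beta(j-2,j+2)^2\le4\Sigma_{n-2}$.

List the remaining indices as $j_1<j_2<\cdots$. The first satisfies $w_{j_1}(t)\le\zeta^*(t)$. For $l\ge2$, the distinct times $s_{j_l}$ and $s_{j_{l-1}}$ lie within $\delta_{j_{l-1}}$ of each other. So $s_{j_l}$ is not $j_{l-1}$-exceptional, and
$$w_{j_l}(t)\le\beta(j_{l-1}-2,j_l+2)+2^{-j_{l-1}}.$$
For $l$ in a fixed class modulo $5$, the intervals $[j_{l-1}-2,j_l+2]$ have disjoint interiors. The squares of these $\beta$'s therefore sum to at most $5\Sigma_{n-2}$. This proves (10).

### Step 2: the sum of squared jumps

For $r\in\delta_{j+2}\mathbb Z\cap[0,1]$, consider $M^r$ on the closure of $\{s\ge0:r-s\in I_j\cup I_{j+1}\}$. Its increment is a sum of symmetric convolution factors of $\eta_j$ and $\eta_{j+1}$. By (6), Lemma 2 applies with $\kappa=\kappa_j+\kappa_{j+1}$ and $\pi=4\delta_j^{1/8}$.

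Take $k=64$. The failure probability is at most $C\delta_j^8$, and there are at most $2\delta_j^{-4}$ values of $r$. So eventually in $j$, the conclusion of Lemma 2 holds for all these $r$.

Given $t$, let $r$ be the largest point of $\delta_{j+2}\mathbb Z$ not exceeding $t$. For $s\in J_j(t)$ we have $\delta_{j+2}<r-s\le t-s\le\delta_j$, and hence
$$\|z_s(t-s)\|\le\|\Delta M_s^r\|\le w_j(t).$$
Apply the second bound of Lemma 2 to $J_j(t)$ and sum over $j\ge n$. Eventually in $n$, for all $t$,

$$V_t:=\sum_{s<t}\|z_s(t-s)\|^2\le V_t^{(n)}+C\sum_{j\ge n}\big(\kappa_j^2+w_j(t)^2\big), \tag{11}$$

where $V_t^{(n)}=\sum_{s<t-\delta_n}\|z_s(\delta_n)\|^2$. This last quantity vanishes for $t\le\delta_n$. It is a.s. bounded in $t$, since $m$ is nonincreasing and integrable, so that $m(\delta_n)<\infty$.

### Step 3: splitting the norm by the time at which it is dissipated

Let $D_h=(I-S(h)^*S(h))^{1/2}$. This is a contraction, and $\|D_hx\|^2=\|x\|^2-\|S(h)x\|^2$. Put
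$$r_j=r_j(t)=(\lfloor t/\delta_j\rfloor+2)\delta_j,\qquad h_j=r_{j-1}-r_j .$$
Then $t+\delta_j<r_j\le t+2\delta_j$ and $0<h_j\le2\delta_{j-1}$, and $r_j$ determines $h_j$. Since $M_t^{r_j}=S(r_j-t)Y_t\to Y_t$, telescoping gives

$$\|Y_t\|^2=\|M_t^{r_n}\|^2+\sum_{j>n}\|D_{h_j}M_t^{r_j}\|^2 . \tag{12}$$

The same telescoping for a single jump at time $s<t$ gives

$$\sum_{j>n}\|D_{h_j}\Delta M_s^{r_j}\|^2\le\|z_s(t-s)\|^2. \tag{13}$$

Fix an integer $b\ge1$, and let $\hat M^r$ be $M^r$ with its jumps of norm greater than $b$ deleted. On the event $\{\zeta^*(1)\le b\}$ we have $\hat M^r=M^r$ for all $r\le1$. By (8), the union of these events over $b$ has probability one.

The function
$$m_b(u)=\operatorname{Tr}U_u+\int(b^2\wedge\|x\|^2)\,\nu_u(dx)$$
is nonincreasing and integrable on $(0,1]$, so $m_b(u)\le C_b/u$ there. The entrance law identities (2) give

$$\operatorname{Tr}(D_hU_uD_h)+\int_{\|x\|\le b}\|D_hx\|^2\,\nu_u(dx)\le m_b(u)-m_b(u+h). \tag{14}$$

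Indeed, $b^2\wedge\|x\|^2-b^2\wedge\|S(h)x\|^2$ is always nonnegative, and it equals $\|D_hx\|^2$ when $\|x\|\le b$.

Fix a large $j$ and one of the at most $1/\delta_j$ possible values $(r,h)$ of $(r_j,h_j)$. Consider the symmetric additive process $Z=D_h\hat M^r$ on $T=[0,r-\delta_j]$. Split $Z(T)$ into three parts, according to whether $r-s$ lies in $I_{j-1}$, lies in $I_{j-2}$, or exceeds $\delta_{j-2}$.

The first two parts are images under $D_h$ of symmetric convolution factors of $\eta_{j-1}$ and $\eta_{j-2}$. By (14), the third part has second moment at most
$$2\int_{\delta_{j-2}}^1\big(m_b(u)-m_b(u+h)\big)du\le2h\,m_b(\delta_{j-2})\le4C_b\,\delta_{j-2}.$$
Put $\kappa_j'=\kappa_{j-1}+\kappa_{j-2}+\delta_{j-2}^{1/4}$, a square summable sequence. By (6) and Chebyshev's inequality, for large $j$,
$$P(\|Z(T)\|>\kappa'_j)\le5\delta_{j-2}^{1/8}=5\delta_j^{1/32}.$$

Lemma 2 with $k=64$ now fails with probability at most $C\delta_j^2$. We sum over the pairs $(r,h)$, apply the Borel–Cantelli lemma, and take the union over $b$. Eventually in $j$, for all $t$,
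$$\|D_{h_j}M_t^{r_j}\|\le64\Big(2\kappa'_j+\max_{s<t}\|D_{h_j}\Delta M_s^{r_j}\|\Big).$$
By (13), the squares of these maxima sum over $j>n$ to at most $V_t$. Combining this with (10), (11) and (12), we find that eventually in $n$, for all $t$,
$$\|Y_t\|^2\le\|M_t^{r_n(t)}\|^2+C\big(V_t^{(n)}+\zeta^*(t)^2\big)+o_n,$$
where $o_n$ is deterministic and tends to $0$.

For fixed $n$, the function $r_n(t)$ takes finitely many values. So the right side is bounded in $t$, and it tends to $o_n$ as $t\downarrow0$. Hence $Y^*(1/2)<\infty$ and $Y^*(h)\to0$ almost surely. Lemma 1 completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries and of Theorem 2

**Proof of Corollary 1.** Conditions (J), (C) and (P) are trivial. If $X$ is càdlàg and Gaussian, then every additive process $S(r-t)X_t$ is continuous. So $S(r-t)\Delta X_t=0$ for all dyadic $r>t$, and therefore $\Delta X_t=0$. For bounded $B$ we have $\|R_t\|\le t\|B\|^2$, which gives (G). ∎

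**Proof of Corollary 2.** Condition (G) is clear. Omitting the $\cosh$ term can only decrease $\theta_j$, so the modified condition (P) is still necessary.

For sufficiency, let $\theta\ge\delta_j^{1/4}$. Then $|\langle\tau_\theta x,y\rangle|\le\delta_j^{-1/4}|\langle\tau_1x,y\rangle|$. Also $\cosh(pv)-1\le e^pv^2$ for $|v|\le1$. By (4), the $\cosh$ term contributes at most $C\delta_j^{-1/4}\delta_j^{-1/2}\delta_j$ to (3), and this tends to $0$. So the modified (P) implies (P′), and Lemma 3(b) and Section 6 apply.

Now assume (5), and let $a_j=\inf\{a>0:\Lambda(a)\le1/\delta_{j-1}\}$. Then $a_j\to0$, and $a_j>a$ implies $2^j\le C\log^+\Lambda(a)$. Writing $a_j^2=\int_0^{a_j}2a\,da$, we get $\sum2^ja_j^2<\infty$ from (5). Since $\beta(i,k)\le a_{i+1}$, condition (C) holds.

For large $j$, take $\theta^2=p_ja_j^2+4\int_{I_j}m(u)\,du+4^{-j}$, which is summable in $j$. In the modified (3), the set $\{\|x\|>a_j\}$ contributes at most $e^{p_j}\delta_j/\delta_{j-1}=\delta_j^{1/4}$. Since $e^v-1\le2v$ on $[0,1]$, its complement contributes at most $2p_j\theta^{-2}\int_{I_j}m\le p_j/2$. So the modified (P) holds. ∎

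**Proof of Theorem 2.** The hypotheses give (8). Redefine $w_j(t)=\max_{s\in J_j(t)}\zeta_s$, and call $s$ *$i$-exceptional* if $\zeta_s>2^{-i}$. These times have rate $O(2^{qi})$, so eventually no two of them in $[0,1]$ lie within distance $\delta_i$.

Argue as in Step 1. If $s_j$ is not $j$-exceptional, then $w_j(t)\le2^{-j}$. The remaining indices satisfy $w_{j_l}(t)\le2^{-j_{l-1}}$ for $l\ge2$. So eventually in $n$, for all $t$,
$$\sum_{j\ge n}w_j(t)\le\zeta^*(t)+4\cdot2^{-n}.$$

Put $\kappa_j=\delta_j^{\alpha/4}$. Separating the jumps larger than $1$ and using Chebyshev's inequality gives
$$P(\|\eta_j\|>\kappa_j)\le2\kappa_j^{-2}\int_{I_j}m(u)\,du\le C\delta_j^{\alpha/2}.$$
Apply Lemma 2 to the processes of Step 2, now with a fixed $k>10/\alpha$. Let $v_j$ be the largest point of $\delta_{j+2}\mathbb Z$ not exceeding $t$. The same union bound shows that eventually in $j$, for all $t$,
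$$\|M^{v_j}(J_j(t))\|\le C\big(\kappa_j+w_j(t)\big).$$

For each dyadic $t$ we have, with convergence in probability,
$$Y_t=S(\delta_n)Y_{(t-\delta_n)^+}+\sum_{j\ge n}S(t-v_j)\,M^{v_j}(J_j(t)).$$
The first term vanishes for $t\le\delta_n$. It is bounded in $t$, because $S(\delta_n)Y_s=S(s+\delta_n-r)M^r_s$ for $r\in\delta_n\mathbb Z\cap(s,s+\delta_n]$. Eventually in $n$, the series has norm at most $C(\zeta^*(t)+2^{-n}+\sum_{j\ge n}\kappa_j)$. So Lemma 1 applies.

Finally, let $L$ be $H$-valued with Lévy measure $\nu$. Then $m$ is bounded on $(0,1]$, and $\Lambda(a)\le\nu(\|x\|>a/K)$. The hypotheses therefore hold with $\alpha=1$ and $q=2$. ∎

## 8. Proof of Theorem 3

We build blocks whose norms are square summable. Fast rotations then align the blocks, at exceptional times, with the vectors of a conditional basis.

### A conditional basis

For a finitely supported real sequence $c=(c_j)_{j\ge0}$, let
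$$|c|_*^2=\sum_I|I|^{-1/2}\Big(\sum_{j\in I}c_j\Big)^2,$$
where $I$ runs over the dyadic blocks $[l2^k,(l+1)2^k)$ with $k,l\ge0$. Then $|c|_*\ge\|c\|_{\ell^2}$, and the unit vectors $e_j$ have norm at most $2$.

The truncations $c\mapsto c1_{[0,n)}$ are uniformly bounded. To see this, use the binary expansion of $n$ to write $[0,n)$ as a union of dyadic blocks $J_i$ of distinct lengths $2^i$. Put $g_i=2^{-i/4}|\sum_{j\in J_i}c_j|$, with $g_i=0$ for absent lengths. At most one block of length $2^k$ is cut by the truncation, and it contributes at most $(\sum_{i<k}2^{-(k-i)/4}g_i)^2$. By Young's inequality, these contributions sum to at most $C\sum g_i^2\le C|c|_*^2$.

So $(e_j)$ is a Schauder basis of the completion $E$, which is a Hilbert space.

### The semigroup

Regard $H_j=\mathbb C^{d_j}$ as a real Euclidean space with norm $|\cdot|$. Put $\phi_j(x)=d_j^{-1/2}\operatorname{Re}\sum_kx_k$, and identify $e_j$ with $d_j^{-1/2}(1,\dots,1)\in H_j$. Let $H$ be the orthogonal sum
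$$H=E\oplus\bigoplus_j\ker\phi_j .$$
Then $H_j\subset H$, and $|x|\le\|x\|\le2|x|$ on $H_j$. The coordinate projections $P_j:H\to H_j$ satisfy $|P_jx|\le\|x\|$, and their partial sums are uniformly bounded.

Set $b_j=(j+1)^{-2/3}$ and $\lambda_j=d_j/b_j^2$. Define
$$S_j(t)=e^{-\lambda_jt}\operatorname{diag}(e^{i\omega_{jk}t})_{k\le d_j},\qquad S(t)=\sum_jS_j(t)P_j .$$
Write $\Omega_j=\lambda_j+\max_k|\omega_{jk}|$. The dimensions and frequencies are chosen below, subject to $\lambda_{j+1}\ge2\Omega_j$.

Given $t>0$, let $n$ be the least index with $\Omega_nt>1$. Then
$$\Big\|S(t)-\sum_{j<n}P_j\Big\|\le2\sum_{j<n}\Omega_jt+2+2\sum_{j>n}e^{-\lambda_jt}\le C .$$
So $S$ is a bounded semigroup. It is strongly continuous because it is so on each $H_j$.

On $E$, the operator $S(t)$ is a sum of rank-one operators with norms at most $2e^{-\lambda_jt}$. Therefore
$$\|S(t)\|_{HS}^2\le8\sum_jd_je^{-2\lambda_jt}+\Big(2\sum_je^{-\lambda_jt}\Big)^2 .$$
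This is integrable on $(0,\infty)$, since $\sum b_j^2<\infty$ and $\sum\lambda_j^{-1/2}<\infty$.

Let $X_t=\int_0^tS(t-s)\,dW_s$, and let $X^j$ be the continuous version of $P_jX$. It is driven by the Brownian motion $P_jW$, whose covariance in $(H_j,|\cdot|)$ lies between $\frac14I$ and $I$. The law of $X^j$ does not depend on the parameters of the other blocks.

For $t\ge1$, the covariance of $X_t^j$ lies between $(16\lambda_j)^{-1}I$ and $(2\lambda_j)^{-1}I$. The function $F_j(x)=d_j^{-1/2}\sum_k|x_k|$ is $1$-Lipschitz. So $F_j(X_t^j)$ has mean at least $b_j/6$ and, by the Gaussian Poincaré inequality, variance at most $1/\lambda_j$. Whatever the frequencies,

$$P\big(F_j(X_t^j)<b_j/7\big)\le C/d_j\qquad(t\ge1). \tag{15}$$

### Choice of parameters

We choose the parameters inductively, together with lengths $1=\ell_0>\ell_1>\cdots$. The aim is that the following event has probability at least $1-3\cdot2^{-j-4}$:

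> $\mathcal E_j$: every closed subinterval of $[1,2]$ of length $\ell_j$ contains a closed interval of length $\ell_{j+1}$ on which $\phi_j(X^j_t)>b_j/9$.

Given $\ell_j$, take a finite set $\mathcal G\subset[1,2]$ such that every closed subinterval of length $\ell_j$ contains $[t,t+\ell_j/2]$ for some $t\in\mathcal G$.

First choose $d_j$ so large that $\lambda_j\ge2\Omega_{j-1}$ if $j\ge1$. By (15), we can also arrange that, outside an event of probability $2^{-j-4}$, we have $F_j(X_t^j)\ge b_j/7$ for all $t\in\mathcal G$.

Next let $\sigma<\ell_j/4$ be small, with $e^{-\lambda_j\sigma}\ge0.9$. By Kronecker's theorem and rescaling, we can choose the frequencies so that finitely many of the points $(e^{i\omega_{jk}u})_k$ with $0\le u\le\sigma$ form a $0.1$-net of the torus in the maximum norm. There is then a measurable function $u:H_j\to[0,\sigma]$, taking finitely many values, such that
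$$\phi_j\big(S_j(u(x))x\big)\ge0.81\,F_j(x).$$

For $t\in\mathcal G$, put $t'=t+u(X_t^j)$. The difference $\phi_j(X^j_{t'})-\phi_j(S_j(t'-t)X_t^j)$ has second moment at most $\sigma$, whatever the frequencies. Since $0.81/7>1/9$, a sufficiently small $\sigma$ ensures that $\phi_j(X^j_{t'})>b_j/9$ for all $t\in\mathcal G$, outside a further event of probability $2^{-j-4}$.

Finally, by continuity of $X^j$, choose $\ell_{j+1}<\ell_j/4$ so small that these inequalities persist on $[t',t'+\ell_{j+1}]$, outside a third event of probability $2^{-j-4}$. This completes the induction.

### Conclusion

The event $\bigcap_j\mathcal E_j$ has probability at least $5/8$. On it, taking nested intervals, we find for each $k$ a dyadic $t\in[1,2]$ with $\phi_j(X_t^j)>b_j/9$ for all $j<2^k$. The block $[0,2^k)$ in the definition of $|\cdot|_*$ then gives
$$\|X_t\|\ge\frac{2^{-k/4}}9\sum_{j<2^k}(j+1)^{-2/3}\ge\frac{2^{k/12}}9 .$$
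So $X$ is unbounded on $\mathbb D\cap[1,2]$ with positive probability. By the Gaussian zero–one law for measurable subspaces, it is unbounded almost surely. ∎
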